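\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Hy}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the codegree theorem for Hamilton $\ell$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn, Mycroft and Osthus proved that if $k-\ell$ does not divide $k$, then minimum codegree $\frac{n}{\lceil k/(k-\ell)\rceil(k-\ell)}+o(n)$ forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph whose order $n$ is a multiple of $k-\ell$. We give a short, self-contained proof. It needs no regularity lemma, absorption, concentration inequality or fractional tiling. Its only tool is the theorem of Erd\H{o}s that dense hypergraphs contain complete partite subgraphs.
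\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{$k$-graph} $\Hy$ is a vertex set $V(\Hy)$ together with a family of $k$-subsets of it, called edges. A vertex $v$ is a \emph{neighbour} of a $(k-1)$-set $S$ if $S\cup\{v\}$ is an edge. The \emph{minimum degree} (or codegree) $\delta(\Hy)$ is the largest $d$ such that every $(k-1)$-set has at least $d$ neighbours. For $1\le \ell<k$, a \emph{Hamilton $\ell$-cycle} consists of a cyclic ordering of $V(\Hy)$ and a cyclic sequence of edges, each of which is an interval of the ordering and begins $k-\ell$ places after its predecessor. Thus consecutive edges share exactly $\ell$ vertices, and $k-\ell$ must divide $|V(\Hy)|$.

For graphs, the minimum degree which forces a Hamilton cycle is given by Dirac's theorem~\cite{Dirac}. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS1,RRS2} showed that, for every $k$ and $\ell$, minimum degree $n/2+o(n)$ suffices in a $k$-graph whose order $n$ is divisible by $k-\ell$. This is asymptotically sharp when $k-\ell$ divides $k$. In all other cases the threshold is lower, and it was determined by K\"uhn, Mycroft and Osthus.

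\begin{theo}[\cite{KMO}]\label{main}
Let $k\ge 3$ and $1\le \ell\le k-1$ satisfy $(k-\ell)\nmid k$, and let $\eta>0$. If $n$ is a sufficiently large multiple of $k-\ell$, then every $k$-graph $\Hy$ of order $n$ with
$$\delta(\Hy)\ge\left(\frac{1}{\lceil \frac{k}{k-\ell}\rceil(k-\ell)}+\eta\right)n$$
has a Hamilton $\ell$-cycle.
\end{theo}

Earlier, K\"uhn and Osthus~\cite{KO} had settled the case $k=3$, Keevash, K\"uhn, Mycroft and Osthus~\cite{KKMO} the case $\ell=1$, and H\`an and Schacht~\cite{HS} the case $\ell<k/2$. The error term has since been removed by longer arguments. This was done by Czygrinow and Molla~\cite{CM} for $k=3$, by Han and Zhao~\cite{HZ} for $\ell<k/2$, and by Gan, Han and Xu and by Lu and Yuan for the remaining values (see~\cite{LY}).

The proof in~\cite{KMO} combines the absorbing method with strong hypergraph regularity. The closest work to ours is that of Lang and Sanhueza-Matamala~\cite{LS}, whose proof of Theorem~\ref{main} already avoids both techniques. They deduce it from a general embedding theorem and a fractional tiling result of Lang~\cite{Lang}. Their method samples small subgraphs which inherit the degree condition, covers $\Hy$ by a chain of blow-ups of such subgraphs, and then allocates the cycle to these blow-ups.

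Here we prove Theorem~\ref{main} from scratch using only complete $k$-partite $k$-graphs, that is, blow-ups of a single edge. The main new step is a brief exchange argument (Lemma~\ref{cover}) which covers all but boundedly many vertices by such subgraphs. Because they are found directly in $\Hy$, there is no reduced $k$-graph, no inheritance of degrees and no fractional problem to solve.

Several other ideas are borrowed. Covering by a chain of overlapping blow-ups, and taking the vertices for the connections from blow-ups which are not yet depleted, come from Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS} and from Lang and Sanhueza-Matamala~\cite{LS0,LS}. Constructions (a) and (c) in the proof of Lemma~\ref{flex} are those of~\cite[Proposition~3.1 and Lemma~7.3]{KMO}, and we reprove them.

\section{Extremal example and outline of the proof of Theorem~\ref{main}}\label{outline}

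Throughout, $k$ and $\ell$ are as in Theorem~\ref{main}, and we put
$$s:=k-\ell \qquad\text{and}\qquad a:=\lceil k/s\rceil s.$$
Since $s\nmid k$, we have
\begin{equation}\label{basic}
\ell\le k-2\qquad\text{and}\qquad k<a<k+s<2k.
\end{equation}

A well-known example (see~\cite{KMO}) shows that the constant $1/a$ in Theorem~\ref{main} is optimal. Fix a set $X$ of $\lceil n/a\rceil-1$ vertices and take all $k$-sets meeting $X$ as edges, so that the minimum degree is $|X|$. A Hamilton $\ell$-cycle would have $n/s$ edges, and each vertex of $X$ would lie in at most $a/s$ of them, so some edge would miss $X$.

The example suggests working with complete $k$-partite subgraphs, which we call tiles, in which one class holds slightly more than a $1/a$ proportion of the vertices and the other classes are equal in size. In Section~\ref{prelim} we show that a large tile of roughly this shape has a spanning $\ell$-path between any two suitable ends, subject only to divisibility. It follows that it is enough to cover $\Hy$ by a cyclic chain of tiles with small overlaps. In Section~\ref{sec:bridge} we show that any two large tiles can be joined by a short chain, which can be routed through any given vertex.

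In Section~\ref{sec:cover} we cover almost all vertices by disjoint tiles. The degree condition says precisely that every $(k-1)$-set has many neighbours outside the small classes of the tiles chosen so far. So if many vertices are uncovered, we can build a new tile whose large classes are uncovered and whose small class avoids all the old small classes. The old tiles have to shrink to make room for it, but they lose less than the new tile gains. Finally, in Section~\ref{sec:proof} we join the tiles cyclically, picking up the uncovered vertices on the way.

\section{Definitions and preliminary results}\label{prelim}

We write $[r]:=\{1,\dots,r\}$, and $x\pm D$ stands for a number between $x-D$ and $x+D$. The notation $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

An \emph{$\ell$-path} in $\Hy$ is a sequence $v_1,\dots,v_r$ of distinct vertices, where $r\ge k$ and $r\equiv \ell\pmod s$, such that $\{v_{js+1},\dots,v_{js+k}\}$ is an edge for each $0\le j\le (r-k)/s$. It runs \emph{from} $(v_1,\dots,v_\ell)$ \emph{to} $(v_{r-\ell+1},\dots,v_r)$.

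A \emph{tile} in $\Hy$ is a sequence of $k$ disjoint non-empty vertex sets, its \emph{classes}, such that every $k$-set meeting all the classes is an edge. We identify a tile with the union of its classes. A subset of a tile is \emph{crossing} if it has at most one vertex in each class.

All our tiles will come from the following form of a theorem of Erd\H{o}s. We include the standard proof.

\begin{theo}[\cite{Erdos}]\label{box}
Suppose that $1/N\ll\gamma,1/m,1/r$. Let $X_1,\dots,X_r$ be finite sets of size at least $N$, not necessarily disjoint, and let $\F$ contain at least a $\gamma$ proportion of the tuples in $X_1\times\dots\times X_r$. Then there are disjoint $m$-sets $Y_i\subseteq X_i$ with $Y_1\times\dots\times Y_r\subseteq\F$.
\end{theo}

\begin{proof}
We may ignore disjointness, since any $r$ sets of size $rm$ have disjoint subsets of size $m$. We use induction on $r$, the case $r=1$ being trivial. At least a $\gamma/2$ proportion of the tuples in $X_1\times\dots\times X_{r-1}$ are extended to a member of $\F$ by at least $\gamma|X_r|/2$ elements of $X_r$. For each such tuple, at least a $(\gamma/4)^m$ proportion of the $m$-subsets of $X_r$ consist entirely of these elements. By averaging, there is an $m$-set $Y_r\subseteq X_r$ such that at least a $(\gamma/4)^{m+1}$ proportion of the tuples in $X_1\times\dots\times X_{r-1}$ are extended by every element of $Y_r$. Apply the induction hypothesis to these tuples.
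\end{proof}

Call a tile $T$ \emph{flexible} if the following holds. Whenever $F\subseteq T$ satisfies $|F|\le 2s$ and $|T\sm F|\equiv\ell\pmod s$, and $A,A'\subseteq T\sm F$ are disjoint ordered crossing $\ell$-sets, there is an $\ell$-path from $A$ to $A'$ with vertex set $T\sm F$.

\begin{lemma}\label{flex}
Suppose that $\frac{k-1}{a-1}<\rho\le 1$ and $D\ge0$, and that $x$ is sufficiently large in terms of $k$, $\rho$ and $D$. Then every tile with $k-1$ classes of size $x\pm D$ and one class of size $\rho x\pm D$ is flexible.
\end{lemma}

\begin{proof}
Consider strings over $[k]$ whose length is at least $k$ and congruent to $k$ modulo~$s$. A \emph{window} is a block of $k$ consecutive letters starting at a position congruent to $1$ modulo $s$. Call the string a \emph{pattern} if every window is a permutation of $[k]$, and say that it leads from its first window to its last. Its \emph{weight} is the vector in $\mathbb{Z}^k$ which counts the occurrences of each letter after the first window. If one pattern ends with the window with which another begins, then identifying these two windows gives a pattern, and the weights add. Write $\one$ for the all-ones vector and put $\mathbf{g}:=(a-1,\dots,a-1,k-1)$. We use three kinds of pattern.

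\smallskip
(a) \emph{For any permutations $\pi,\pi'$ and any multiple $z\ge k^2$ of $s$, some pattern of weight $z\one$ leads from $\pi$ to $\pi'$.}
We concatenate permutations $\pi_0,\pi_1,\dots,\pi_z$, starting with $\pi_0=\pi$. If $\pi_{j+1}=\pi_j$, then any $k$ consecutive letters of $\pi_j\pi_{j+1}$ are distinct. If $\pi_{j+1}$ arises from $\pi_j$ by swapping its $i$th and $(i+1)$th letters, the same holds except for the block starting at position $jk+i+1$ of the whole string. As $s\nmid k$, this block cannot be a window for two consecutive values of $j$. So any desired swap can be made after waiting for at most one step. At most $\binom k2$ swaps turn $\pi$ into $\pi'$, so we can arrange that $\pi_z=\pi'$.

\smallskip
(b) \emph{For any $s$-set $S\subseteq[k]$, the indicator vector of $S$ is the weight of a pattern.}
Take a permutation which begins with the letters of $S$, and append these $s$ letters again.

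\smallskip
(c) \emph{For any integer $y\ge0$, there is a pattern of weight $y\mathbf{g}$.}
In a string of length $k+y(k-1)a$, put the letter $k$ in positions $k,k+a,k+2a,\dots$, and fill the other positions with $1,\dots,k-1$ repeated periodically. Every window starts at a position $ia+j$ with $i\ge 0$ and $1\le j\le a-s+1\le k$, and so contains position $ia+k$. Since $a>k$, it contains the letter $k$ only once. Its other letters are $k-1$ consecutive terms of the periodic sequence, and so are distinct. After the first window, the letter $k$ occurs $y(k-1)$ times and every other letter occurs $y(a-1)$ times.

\smallskip
Now let $T$ be a tile as in the statement, with the class of size $\rho x\pm D$ last, and let $F,A,A'$ be as in the definition of flexibility. Let $\mathbf{v}$ be the vector of class sizes of $T\sm F$. Choose a permutation $\pi$ which begins with the classes of the vertices of $A$ in order, and a permutation $\pi'$ which ends with those of $A'$. It suffices to find a pattern of weight $\mathbf{v}-\one$ from $\pi$ to $\pi'$. Indeed, we can then replace its letters by distinct vertices from the corresponding classes of $T\sm F$, beginning with $A$ and ending with $A'$.

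We have $(1,\dots,1,\rho)=\alpha\mathbf{g}+\beta\one$, where
$$\alpha:=\frac{1-\rho}{a-k}\ge0\qquad\text{and}\qquad \beta:=\frac{\rho(a-1)-(k-1)}{a-k}>0.$$
Put $y:=\lfloor\alpha x\rfloor$ and $h:=D+3s+a$, and let $z=\beta x-2kh\pm s$ be a multiple of $s$. Then every entry of the integer vector
$$\mathbf{f}:=\mathbf{v}-\one-y\mathbf{g}-z\one$$
is $2kh\pm h$. The entries of each of $\mathbf{v}-\one$, $\mathbf{g}$ and $z\one$ sum to a multiple of $s$, so those of $\mathbf{f}$ sum to $ps$ for some integer $p$. Moreover,
$$p\ge \frac{k(2k-1)h}{k-1}\ge(2k+1)h\ge\max_i f_i.$$
List $f_1$ copies of the letter $1$, then $f_2$ copies of $2$, and so on, and deal this list into $p$ piles in rotation. Each pile receives $s$ distinct letters. Hence $\mathbf{f}$ is the sum of the weights of $p$ patterns of type~(b).

Take these $p$ patterns and one of weight $y\mathbf{g}$ from~(c). Link them into a single pattern from $\pi$ to $\pi'$ by $p+2$ patterns of type~(a) with total weight $z\one$. This is possible once $z\ge(p+2)sk^2$, which holds for large $x$ because $\beta>0$ and $p\le k(2k+1)h$. The resulting pattern has weight $\mathbf{v}-\one$.
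\end{proof}

A \emph{joint} of two tiles is a set of $k$ common vertices, some $\ell$ of which form a crossing set in both tiles. A \emph{chain} is a sequence of flexible tiles in which the intersection of any two consecutive tiles is a joint of them, and all other pairs of tiles are disjoint. A \emph{closed chain} is a cyclic sequence of at least four flexible tiles with the same properties. The $s$ spare vertices in each joint take care of divisibility, as follows.

\begin{prop}\label{chain}
If the order $n$ of $\Hy$ is divisible by $s$ and some closed chain covers $V(\Hy)$, then $\Hy$ has a Hamilton $\ell$-cycle.
\end{prop}

\begin{proof}
Let the tiles be $T_1,\dots,T_q$, with indices modulo $q$. Write $T_i\cap T_{i+1}=A_i\cup F_i$, where $A_i$ is an ordered $\ell$-set which is crossing in both tiles and $|F_i|=s$. Delete $F_q$ from $T_1$. Then, for $i=1,\dots,q-1$ in turn, delete each vertex of $F_i$ from exactly one of $T_i$ and $T_{i+1}$, in such a way that afterwards $|T_i|\equiv\ell\pmod s$. Now only the sets $A_i$ are covered twice, so $\sum_i(|T_i|-\ell)=n$, and hence $|T_q|\equiv\ell\pmod s$ as well. Each tile has lost at most $2s$ vertices, so what remains of $T_i$ is spanned by an $\ell$-path from $A_{i-1}$ to $A_i$. Together these paths form a Hamilton $\ell$-cycle.
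\end{proof}

\section{Bridge Lemma}\label{sec:bridge}

A \emph{bridge} from a tile $T$ to a tile $T'$ is a chain $K_1,\dots,K_{k-1}$ together with two \emph{end joints}: a joint of $T$ and $K_1$ which avoids $K_2$, and a joint of $K_{k-1}$ and $T'$ which avoids $K_{k-2}$. We allow the bridge to contain further vertices of $T$ and $T'$.

Using Lemma~\ref{flex} with $\rho=1$, fix an integer $b>2k$, depending only on $k$, such that every tile whose classes all have size $b$ is flexible. Put $C:=k^2b$.

\begin{lemma}[Bridge lemma]\label{bridge}
Suppose that $1/M\ll1/k$, and let $\Hy$ be a $k$-graph of order $n$ with $\delta(\Hy)\ge n/(4k)$. Let $T$ and $T'$ be disjoint tiles whose classes have size at least $M$, and let $u$ be a vertex outside $T\cup T'$. Then there is a bridge from $T$ to $T'$ which contains $u$ and has at most $C$ vertices.
\end{lemma}

\begin{proof}
Consider the tuples $(v_1,\dots,v_{2k-3},w_1,\dots,w_{k-1})$ of vertices other than $u$ such that
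\begin{itemize}
\item[(i)] $v_i$ lies in the $i$th class of $T$ and $v_{k-1+i}$ in the $i$th class of $T'$, for each $i\in[k-2]$;
\item[(ii)] $\{v_1,\dots,v_{k-1},u\}$ is an edge;
\item[(iii)] $\{v_j,\dots,v_{j+k-2},w_j\}$ is an edge, for each $j\in[k-1]$.
\end{itemize}
Note that $n\ge M$ is large. However the vertices in (i) are chosen, there are at least $n/(5k)$ choices of a new vertex $v_{k-1}$ satisfying~(ii), and then at least $n/(5k)$ choices of each $w_j$ satisfying~(iii). So our tuples make up at least a $(5k)^{-k}$ proportion of the product of the $2k-4$ classes in~(i) and $k$ copies of $V(\Hy)$. By Theorem~\ref{box} there are disjoint sets $V_1,\dots,V_{2k-3},W_1,\dots,W_{k-1}$ of size $kb$, avoiding $u$, such that every tuple in their product satisfies (i)--(iii).

Add $u$ to $W_1$. By (ii) and (iii), the sets $V_j,\dots,V_{j+k-2},W_j$ are the classes of a tile $G_j$ for each $j\in[k-1]$. Put $G_0:=T$ and $G_k:=T'$. Then for each $0\le j\le k-1$, the $k-2$ sets $V_{j+1},\dots,V_{j+k-2}$ lie in distinct classes of $G_j$, and also in distinct classes of $G_{j+1}$. Choose disjoint $k$-sets $J_0,\dots,J_{k-1}$, where $J_j$ is contained in the union of these $k-2$ sets and meets each of them. Since $\ell\le k-2$, the set $J_j$ is a joint of $G_j$ and $G_{j+1}$.

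Finally, for each $j\in[k-1]$, extend $J_{j-1}\cup J_j$ (together with $u$ if $j=1$) to a tile $K_j\subseteq G_j$ with $b$ vertices in each class, adding only vertices which have not been chosen before. There is room for this, since $b>2k$ and at most $(k-1)b$ vertices are needed from any one $V_i$ or $W_i$. Then $K_1,\dots,K_{k-1}$ is the required bridge, with end joints $J_0$ and $J_{k-1}$.
\end{proof}

\section{Tile Cover Lemma}\label{sec:cover}

Given $0<\rho<1$ and a positive integer $x$, an \emph{$x$-tile} is a tile with $k-1$ \emph{large} classes of size $x$ and one \emph{small} class of size $\lceil\rho x\rceil$. Almost perfect tilings by unbalanced tiles under the degree condition below have been obtained with regularity methods~\cite{Myc,GHZ}, and exchange arguments for packings of small fixed $k$-graphs appear in~\cite{KO,HS}. By letting $x$ vary from tile to tile, we can make the exchange directly in $\Hy$.

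\begin{lemma}[Tile cover lemma]\label{cover}
Suppose that $0<\rho<1$, that $c:=\lceil 2/(1-\rho)\rceil$, and that $L$ and $N$ are integers with $1/n\ll1/N\ll1/L\ll\mu,1/c,1/k$. Let $\Hy$ be a $k$-graph of order $n$ with
$$\delta(\Hy)\ge\left(\frac{\rho}{k-1+\rho}+\mu\right)n.$$
Then all but at most $N$ vertices of $\Hy$ can be covered by disjoint tiles, each of which is an $x$-tile for some $L\le x\le cL$.
\end{lemma}

\begin{proof}
Among all families $T_1,\dots,T_q$ of disjoint tiles, where $q\ge0$ and each $T_i$ is an $x_i$-tile with $L\le x_i\le cL$, choose one which maximises the \emph{score}
$$\sum_{i=1}^q(x_i-L).$$
Let $U$ be the set of uncovered vertices, and suppose that $|U|>N$. Let $S$ be the union of the small classes. Since $\sum_i(k-1+\rho)x_i\le n$ and $q\le n/L$, we have
$$|S|\le\sum_{i=1}^q(\rho x_i+1)\le\frac{\rho n}{k-1+\rho}+\frac nL.$$
So every $(k-1)$-set has at least $\mu n/2$ neighbours outside $S$. Hence at least a $\mu/4$ proportion of the tuples in $U^{k-1}\times V(\Hy)$ form an edge and have their last vertex outside $S$. By Theorem~\ref{box} there is a $cL$-tile $T^*$ whose large classes lie in $U$ and whose small class avoids $S$.

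Put $d_i:=|T_i\cap T^*|$. Only the small class of $T^*$ can meet the old tiles, so $\sum_i d_i\le\lceil\rho cL\rceil$. Also $T^*$ avoids the small class of each $T_i$. If $x_i-d_i\ge L$, we can therefore replace $T_i$ by an $(x_i-d_i)$-tile contained in $T_i\sm T^*$. Otherwise we discard $T_i$. In both cases the score falls by at most $d_i$. After doing this for every $i$, we add $T^*$ to the family. In total the score rises by at least
$$(cL-L)-\lceil\rho cL\rceil>(1-\rho)cL-L-1\ge L-1\ge0,$$
which contradicts maximality.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By~\eqref{basic} we have $\frac{k-1}{a-1}<1$, and at $\rho=\frac{k-1}{a-1}$ the expression $\frac{\rho}{k-1+\rho}$ equals $1/a$. So we may fix $\rho$ with
$$\frac{k-1}{a-1}<\rho<1\qquad\text{and}\qquad\frac{\rho}{k-1+\rho}\le\frac1a+\frac\eta2.$$
Put $c:=\lceil2/(1-\rho)\rceil$ and $D:=8k^2cC$, where $C$ is as in Section~\ref{sec:bridge}. Let $L$ be large in terms of all the constants chosen so far, and let $1/n\ll1/N\ll1/L$. Lemma~\ref{cover}, applied with $\mu=\eta/2$, gives disjoint tiles $T_1,\dots,T_q$ which cover all of $V(\Hy)$ except for a set $U$ of at most $N$ vertices. Here $T_i$ is an $x_i$-tile with $L\le x_i\le cL$. Each tile has between $L$ and $kcL$ vertices, so $N\le q\le n/L$.

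For $i=1,\dots,q$ in turn, we find a bridge $B_i$ from $T_i$ to $T_{i+1}$ (with indices modulo $q$) which has at most $C$ vertices. At each step, call a vertex \emph{used} if it lies in an earlier bridge, and call a tile $T_j$ \emph{full} if it contains at least $D$ used vertices. We require $B_i$ to avoid the set $X$ which consists of all used vertices and all vertices of full tiles other than $T_i$ and $T_{i+1}$. Once $T_j$ is full, only $B_{j-1}$ and $B_j$ can take further vertices from it. Therefore
\begin{equation}\label{loss}
\text{no tile $T_j$ ever contains more than $D+3C$ used vertices.}
\end{equation}

To see that $B_i$ exists, note that at most $Cq$ vertices are used, so at most $Cq/D$ tiles are full. Hence
$$|X|\le Cq+\frac{Cq}{D}\cdot kcL\le\frac{Cn}{L}+\frac{n}{8k}\le\frac{n}{4k}.$$
As $\delta(\Hy)\ge n/a\ge n/(2k)$, we have $\delta(\Hy-X)\ge n/(4k)$. By~\eqref{loss}, every class of $T_i\sm X$ and of $T_{i+1}\sm X$ has at least $\rho L/2$ vertices. Let $u$ be an unused vertex of $U$ if there is one, and otherwise any vertex outside $X\cup T_i\cup T_{i+1}$. Lemma~\ref{bridge}, applied in $\Hy-X$ to $T_i\sm X$, $T_{i+1}\sm X$ and $u$, gives a suitable bridge $B_i$ containing $u$.

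The bridges $B_1,\dots,B_q$ are disjoint, and they cover $U$ because $q\ge|U|$. Obtain $T_i'$ from $T_i$ by deleting all vertices which lie in bridges, except for those in the end joints by which $B_{i-1}$ and $B_i$ are attached to $T_i$. By~\eqref{loss}, the class sizes of $T_i'$ differ from $x_i,\dots,x_i,\rho x_i$ by at most $D+3C+1$. Since $x_i\ge L$, Lemma~\ref{flex} shows that $T_i'$ is flexible. Moreover, $T_i'$ meets the bridges in exactly these two end joints. So
$$T_1',\,B_1,\,T_2',\,B_2,\,\dots,\,T_q',\,B_q,$$
with each bridge written out as a sequence of tiles, is a closed chain which covers $V(\Hy)$. By Proposition~\ref{chain}, $\Hy$ has a Hamilton $\ell$-cycle. \qed

\end{document}
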